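\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\CMon}{\mathsf{CMon}}
\newcommand{\CRig}{\mathsf{CRig}}
\newcommand{\ERig}{\mathsf{ERig}}
\newcommand{\En}{\mathsf{E}_n}
\newcommand{\Einf}{\mathsf{E}_\infty}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\fd}{\mathrm{fd}}
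\newcommand{\gr}{\mathrm{gr}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\sk}{\mathrm{sk}}

\title{Finite-dimensional $E_\infty$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an $E_\infty$-space whose components have finite dimension is a strictly commutative monoid in an essentially unique way. We determine the spectra which arise as group completions of such spaces, extending the $E_\infty$ case of the torus theorem to disconnected spaces. We also prove that, up to group completion, finite-dimensional graded $E_\infty$-spaces and $E_\infty$-semirings model augmented chain complexes and augmented simplicial commutative rings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many infinite loop spaces are obtained by group completing a disjoint union of simpler spaces. By the work of May \cite{May72} and Segal \cite{Seg74}, all that is required of this union is a product which commutes up to coherent homotopy, that is, an $E_\infty$-structure. In the standard examples the pieces are the spaces $B\Sigma_k$ or $BU(k)$, and they have infinite dimension. Pieces of finite dimension occur too. The union of the spaces $\mathbb{CP}^k$ is the free commutative monoid on $S^2$, and the moduli spaces of Riemann surfaces with one boundary circle form an $E_2$-space whose group completion is an infinite loop space \cite{Til97}. Which spectra can be built from an $E_\infty$-space with finite-dimensional components?

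The two extreme cases are understood. With no finiteness condition every connective spectrum occurs, and by theorems of Thomason \cite{Tho95} and Mandell \cite{Man10} one may even use nerves of permutative categories. For connected spaces there is the torus theorem of Hubbuck \cite{Hub69}, given a cohomological proof by Lin \cite{Lin85}: a connected finite homotopy commutative $H$-space is homotopy equivalent to a torus. McGibbon \cite{McG97} showed, in the same direction, that $B\bZ/p$-nullification followed by $p$-completion annihilates connected infinite loop spaces with torsion fundamental group. These results do not decide the disconnected case, where the dimensions of the components may be unbounded and the group completion is usually infinite-dimensional.

In this work we settle that case. We have not seen the question posed in print as a conjecture, and we know of no earlier answer. Call a space \emph{finite-dimensional} if each of its components is weakly equivalent to a CW complex of finite dimension. Call it \emph{homologically finite-dimensional} if the integral homology of each component vanishes in large degrees. In both cases the bound may depend on the component.

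\begin{thm}\label{thm:strict}
The forgetful functor is an equivalence of homotopy theories
\[
(\CMon^{\fd},\cW)\simeq(\Einf^{\fd},\cW).
\]
Likewise, the homotopy theory of finite-dimensional simplicial commutative semirings is equivalent to that of finite-dimensional $E_\infty$-semirings.
\end{thm}

On the left are strictly commutative simplicial monoids, and on the right are $E_\infty$-spaces. The superscript restricts to finite-dimensional objects, and $\cW$ denotes the weak equivalences. Thus a finite-dimensional $E_\infty$-space has a contractible space of strictifications, and coherent maps between such spaces can also be made strict. Our second theorem answers the question above, even under the weaker, homological hypothesis.

\begin{thm}\label{thm:classification}
The following are equivalent for a connective spectrum $X$.
\begin{enumerate}
\item $X$ is the group completion of a finite-dimensional $E_\infty$-space.
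\item $X$ is the group completion of a homologically finite-dimensional $E_\infty$-space.
\item $X$ is a wedge of Eilenberg--Mac Lane spectra. Moreover, if $\pi_0X$ is a torsion group, then $\pi_1X$ is torsion-free, $\pi_nX=0$ for even $n\ge2$, and $\pi_nX$ is a rational vector space for odd $n\ge 3$.
\end{enumerate}
\end{thm}

For a connected finite $E_\infty$-space this recovers the torus theorem. It also shows that no homologically finite-dimensional $E_\infty$-space has the sphere spectrum or $ku$ as its group completion.

The last theorem is a counterpart of Thomason's. An object is \emph{graded} if it has a surjective homomorphism to $\bN$, and \emph{augmented} if it has a surjective homomorphism to $\bZ$. We write $\cS$ for the maps which become equivalences after group completion.

\begin{thm}\label{thm:thomason}
Group completion induces equivalences of homotopy theories
\begin{align*}
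(\En^{\fd,\gr},\cS)&\simeq\{\text{augmented grouplike $E_n$-spaces}\},\qquad 2\le n<\infty,\\
(\Einf^{\fd,\gr},\cS)&\simeq\{\text{augmented simplicial abelian groups}\},\\
(\ERig^{\fd,\gr},\cS)&\simeq\{\text{augmented simplicial commutative rings}\},
\end{align*}
where $\ERig$ denotes $E_\infty$-semirings.
\end{thm}

So the restriction to finite dimension loses nothing at any finite level of commutativity. At $n=\infty$ it replaces connective spectra by connective chain complexes.

The one deep input is Miller's solution of the Sullivan conjecture \cite{Mil84}. Using it to contract classifying spaces of finite groups inside a larger space goes back to Miller and Zabrodsky \cite{Zab87}. The interplay between nullification, symmetric products and Eilenberg--Mac Lane spaces is developed in \cite{Far96}. We apply these ideas to the spaces of operations of an algebraic theory.

\subsection*{Outline}

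Section~\ref{sec:prelim} collects what we need about homotopy theories, null spaces and group completion. In Section~\ref{sec:strict} we prove a strictification theorem for algebraic theories and deduce Theorem~\ref{thm:strict}. We also show that in the graded case the strict model can be built from finite complexes. Section~\ref{sec:spectra} proves Theorem~\ref{thm:classification} in three steps: the $k$-invariants vanish, the homotopy groups are constrained when $\pi_0$ is torsion, and all remaining spectra occur. Section~\ref{sec:equiv} constructs a finite-dimensional replacement functor and proves Theorem~\ref{thm:thomason}.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and states the results we quote. Spaces are simplicial sets, and limits and colimits in an $\infty$-category are understood in the homotopical sense.

\subsection{Homotopy theories}

The \emph{homotopy theory} of a relative category $(\cC,\cW)$ is the $\infty$-category $\cC[\cW^{-1}]$. It is modeled by Rezk's classification diagram, whose $m$th space is the nerve of the category of functors $[m]\to\cC$ and natural weak equivalences \cite{Rez01}. We use the same notation when $\cC$ is itself an $\infty$-category.

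\begin{lem}[{\cite[\S2.1]{GJO17}}]\label{lem:zigzag}
Suppose that $F$ and $G$ are relative functors, and that $FG$ and $GF$ are joined to identity functors by finite zigzags of natural weak equivalences. Then $F$ and $G$ are equivalences of homotopy theories.
\end{lem}

\begin{lem}\label{lem:full}
Let $\cC$ be a simplicial model category, and let $\cD$ be a full subcategory closed under weak equivalence. Then $\cD[\cW^{-1}]$ is the full subcategory of $\cC[\cW^{-1}]$ on the objects of $\cD$.
\end{lem}

\begin{proof}
The classification diagram of $\cC$ is levelwise equivalent to a complete Segal space \cite[Theorem 8.3]{Rez01}. In each level, that of $\cD$ is the union of those components whose chains have all their objects in $\cD$. This is the full subobject on the objects of $\cD$.
\end{proof}

\begin{notn}\label{notn:operads}
Let $\cE_\infty$ be the Barratt--Eccles operad. A $q$-simplex of $\cE_\infty(r)$ is a sequence of $q+1$ linear orderings of $r$ letters. Let $\cE_n$ be the suboperad of sequences in which each pair of letters changes order at most $n-1$ times. It is an $E_n$-operad \cite{Ber97}. It has $\cE_n(0)=*$ and, for finite $n$,
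\[
\dim\cE_n(r)\le (n-1)\,r(r-1)/2,
\]
because some pair changes order at every step of a nondegenerate simplex. We write $\En$ for the category of $\cE_n$-algebras. We write $\CMon$ and $\CRig$ for simplicial commutative monoids and semirings.
\end{notn}

These categories and their slices are simplicial model categories, with weak equivalences detected on underlying spaces. The discrete objects $\bN$ and $\bZ$ are fibrant, so slices over them present the corresponding slices of $\infty$-categories.

\subsection{Null spaces}

\begin{defn}
A space $Y$ is \emph{null} if the inclusion of constant maps $Y\to\Map(BG,Y)$ is an equivalence for every finite group $G$.
\end{defn}

A space is null if and only if all its components are. Discrete spaces are null, and so are loop spaces of null spaces.

\begin{thm}[{\cite[Theorem A]{Mil84}}]\label{thm:miller}
If $G$ is finite and $Y$ is a connected finite-dimensional CW complex, then the space of pointed maps $BG\to Y$ is weakly contractible. Hence finite-dimensional spaces are null.
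\end{thm}

The inclusion of null spaces into spaces has a left adjoint $P$ \cite[Chapter 1]{Far96}. A map inverted by $P$ is a \emph{$P$-equivalence}. Such maps are closed under colimits and include $BG\to *$ for finite $G$. The map $Y\to PY$ is bijective on $\pi_0$, and $P$ may be computed one component at a time. Since $\Map(Z,Y)$ is null whenever $Y$ is, the functor $P$ preserves finite products.

\begin{lem}\label{lem:retract}
If $Y$ is homologically finite-dimensional, then $\Sigma^\infty_+Y\to\Sigma^\infty_+PY$ has a retraction.
\end{lem}

\begin{proof}
We may assume that $Y$ is connected and pointed. Then $\Sigma Y$ is simply connected with bounded homology, so it is equivalent to a finite-dimensional complex. By Theorem~\ref{thm:miller}, $\Omega\Sigma Y$ is null. The unit $Y\to\Omega\Sigma Y$ therefore extends to a pointed map on $PY$. Its adjoint $\Sigma PY\to\Sigma Y$ is a retraction of $\Sigma Y\to\Sigma PY$.
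\end{proof}

\subsection{Group completion}

Let $2\le n\le\infty$. The inclusion of grouplike $E_n$-spaces has a left adjoint $M\mapsto M^{\gp}$. For $n=\infty$ we write $KM$ for the corresponding connective spectrum. For $M\in\CMon$ we write $GM$ for the simplicial abelian group obtained by taking Grothendieck groups in each simplicial degree.

\begin{thm}\label{thm:gc}\leavevmode
\begin{enumerate}
\item \textup{(\cite{MS76})} For an $E_n$-space $M$, the map $H_*(M)[\pi_0M^{-1}]\to H_*(M^{\gp})$ is an isomorphism, with coefficients in any commutative ring.
\item \textup{(\cite{Qui94})} For $M\in\CMon$, the map $H_*(M)[\pi_0M^{-1}]\to H_*(GM)$ is an isomorphism.
\end{enumerate}
\end{thm}

We record three consequences. First, grouplike $H$-spaces are simple, so a map is in $\cS$ if and only if it is an isomorphism on localized integral homology. We call these maps \emph{stable equivalences}. Second, for $M\in\CMon$ the spectrum $KM$ is that of the simplicial abelian group $GM$, and so is a wedge of Eilenberg--Mac Lane spectra. Third, for an $E_\infty$-space $M$,
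\begin{equation}\label{eq:stable-gc}
\pi_*(\Sigma^\infty_+M)[\pi_0M^{-1}]\cong\pi_*(\Sigma^\infty_+M^{\gp}).
\end{equation}
Indeed, the map from the localized ring spectrum to $\Sigma^\infty_+M^{\gp}$ is a homology isomorphism between connective spectra.

\section{Strictification}\label{sec:strict}

In this section we compare an algebraic theory with its homotopy category. Section~\ref{sec:theories} introduces the theories of interest, Section~\ref{sec:null-models} proves that the comparison is an equivalence on null models, and Section~\ref{sec:finite} produces strict models made of finite complexes.

\subsection{Algebraic theories}\label{sec:theories}

An \emph{algebraic theory} is an $\infty$-category $T$ with finite products, together with an object $x$ such that every object is a finite power of $x$. Let $\Mod(T)$ be the $\infty$-category of product-preserving functors from $T$ to spaces. The underlying space of a model is its value at $x$.

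We use the following facts from \cite[\S5.5.8]{Lur09}. The $\infty$-category $\Mod(T)$ is presentable. The underlying space functor is conservative and preserves limits and sifted colimits. The free models $F_r=T(x^r,-)$ generate $\Mod(T)$ under sifted colimits. If $T$ is given as a simplicial category with strict products, then $\Mod(T)$ is the homotopy theory of strict simplicial $T$-algebras, compatibly with restriction along maps of theories; see \cite{Bad02} and \cite[\S5.5.9]{Lur09}.

\begin{defn}
A theory $T$ has \emph{finite symmetries} if every component of every space $T(x^r,x)$ is the classifying space of a finite group.
\end{defn}

We need two examples. For the theory of $E_\infty$-spaces,
\[
T(x^r,x)\simeq\coprod_{k_1,\dots,k_r\ge0}B\Sigma_{k_1}\times\dots\times B\Sigma_{k_r}.
\]
Its homotopy category $hT$ is the theory of commutative monoids.

The $\infty$-category $\ERig$ of commutative algebras in $E_\infty$-spaces is also of the form $\Mod(T)$ \cite[\S7 and Appendix B]{GGN15}. The free $E_\infty$-space functor is symmetric monoidal \cite[\S5]{GGN15}, so the free $E_\infty$-semiring on $r$ points is the free $E_\infty$-space on the space displayed above. Its components are classifying spaces of products of wreath products of finite groups, and its $\pi_0$ is $\bN[x_1,\dots,x_r]$. Thus this theory also has finite symmetries, and $hT$ is the theory of commutative semirings.

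\subsection{Null models}\label{sec:null-models}

Let $q\colon T\to hT$ be the projection. The restriction functor $q^*\colon\Mod(hT)\to\Mod(T)$ does not change underlying spaces. It is therefore conservative and preserves limits and sifted colimits, and so it has a left adjoint $q_!$.

\begin{lem}\label{lem:unit}
If $T$ has finite symmetries, then for every model $A$ the unit $A\to q^*q_!A$ is a $P$-equivalence on underlying spaces.
\end{lem}

\begin{proof}
The functor $q_!$ takes free models to free models. For $A=F_r$ the unit is therefore $T(x^r,x)\to\pi_0T(x^r,x)$ on underlying spaces. This is a coproduct of maps $BG\to *$ with $G$ finite, so it is a $P$-equivalence. The functors $q_!$ and $q^*$ and the underlying space functor preserve sifted colimits, and $P$-equivalences are closed under colimits. So the class of models satisfying the conclusion is closed under sifted colimits, and is all of $\Mod(T)$.
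\end{proof}

Call a model null if its underlying space is null. Both $P$ and the inclusion of null spaces preserve finite products. Composition with $P$ is therefore left adjoint to the inclusion of null models, for any theory.

\begin{thm}\label{thm:null}
If $T$ has finite symmetries, then $q^*$ restricts to an equivalence from null models of $hT$ to null models of $T$.
\end{thm}

\begin{proof}
On null models, $q^*$ has the left adjoint $Pq_!$. The unit at a null model $A$ is the composite
\[
A\longrightarrow q^*q_!A\longrightarrow q^*Pq_!A.
\]
On underlying spaces the first map is a $P$-equivalence by Lemma~\ref{lem:unit}, and the second is one by construction. A $P$-equivalence between null spaces is an equivalence, so the unit is invertible. By the triangle identity, $q^*$ carries the counit to an equivalence. Since $q^*$ is conservative, the counit is invertible as well.
\end{proof}

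\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Apply Theorem~\ref{thm:null} to the two theories of Section~\ref{sec:theories}. Finite-dimensional spaces are null by Theorem~\ref{thm:miller}, and $q^*$ preserves underlying spaces. Hence $q^*$ restricts to an equivalence on finite-dimensional models. Lemma~\ref{lem:full} identifies these with the stated homotopy theories.
\end{proof}

\subsection{Finite models}\label{sec:finite}

Theorem~\ref{thm:strict} controls the homotopy type of a strict model, but not its actual dimension. In the graded case we can control both. Write $M[k]$ for the part of $M$ lying over $k\in\bN$.

\begin{cor}\label{cor:finite}
Let $M$ be a graded $E_\infty$-space. Suppose that $M[0]$ is contractible and that each $M[k]$ is equivalent to a finite complex. Then $M$ is equivalent to a graded commutative topological monoid whose graded pieces are finite CW complexes.
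\end{cor}

\begin{proof}
By Theorem~\ref{thm:strict} we may take $M\in\CMon$, and we may assume that it is a Kan complex. We construct maps $C^k\to M$ in $\CMon$, over $\bN$, which are equivalences in degrees at most $k$. Each $C^k[j]$ will be a finite simplicial set, and $C^k[0]=*$. Begin with $C^0=*$.

Given $C^{k-1}$, let $B=C^{k-1}[k]$, and choose a weak equivalence $L\to M[k]$ with $L$ finite. By simplicial approximation, for some $j$ the composite $\mathrm{Sd}^jB\to B\to M[k]$ factors up to homotopy through $L$. Let $Y$ be the double mapping cylinder of $B\leftarrow\mathrm{Sd}^jB\to L$. It is finite and contains $B$, and the homotopy extends $B\to M[k]$ to a weak equivalence $Y\to M[k]$.

Let $C^k$ be the pushout of $C^{k-1}$ along the map of free commutative monoids induced by $B\subset Y$. In each simplicial degree, this freely adjoins the simplices of $Y$ not in $B$. Hence $C^k$ agrees with $C^{k-1}$ below degree $k$, and $C^k[k]=Y$. Each $C^k[j]$ is a quotient of a finite union of the spaces $C^{k-1}[j-mk]\times Y^m$, so it is finite. The realization of $\operatorname{colim}_kC^k$ is the required monoid.
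\end{proof}

\section{Group completions of finite-dimensional $E_\infty$-spaces}\label{sec:spectra}

We now prove Theorem~\ref{thm:classification}. A homologically finite-dimensional space need not be null, so Theorem~\ref{thm:null} does not apply to it directly. In Section~\ref{sec:k-inv} we apply that theorem to $PM$ and transfer the conclusion back to $M$. Section~\ref{sec:torsion} treats the case of torsion $\pi_0$, and Section~\ref{sec:realization} constructs the examples.

\subsection{Vanishing of $k$-invariants}\label{sec:k-inv}

Recall that a homomorphism $A\to A'$ of abelian groups is \emph{pure} if it is injective and $A/m\to A'/m$ is injective for all $m\ge1$. Split injections are pure. Pure maps are closed under composition and filtered colimits, and if $gf$ is pure then so is $f$.

\begin{lem}\label{lem:pure}
Let $f\colon X\to X'$ be a map of connective spectra which is pure on every homotopy group. If $X'$ is a wedge of Eilenberg--Mac Lane spectra, then so is $X$.
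\end{lem}

\begin{proof}
We show by induction on $n$ that the $k$-invariant $\kappa\in H^{n+1}(\tau_{<n}X;\pi_nX)$ vanishes. By naturality, its image in $H^{n+1}(\tau_{<n}X;\pi_nX')$ is pulled back from the $k$-invariant of $X'$, and so is zero. It suffices to prove that this change of coefficients is injective.

Write $H_j=H_j(\tau_{<n}X;\bZ)$. By the universal coefficient sequence, we need $\pi_nf$ to induce injections on $\mathrm{Hom}(H_{n+1},-)$ and on $\mathrm{Ext}(H_n,-)$. The first is clear.

For the second, the inductive hypothesis gives
\[
H_n\cong\bigoplus_{0\le i<n}H_{n-i}(H\pi_iX;\bZ).
\]
The groups $H_j(H\bZ;\bZ)$ are finite for $j>0$. By the universal coefficient theorem, $H_j(HA;\bZ)$ has finite exponent for every abelian group $A$ and every $j>0$. So $H_n$ has finite exponent, and by Pr\"ufer's theorem it is a direct sum of finite cyclic groups. Hence $\mathrm{Ext}(H_n,A)$ is naturally a product of groups $A/m$, and purity gives the injection.

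Each stage of the Postnikov tower is thus a product projection. So $X$ is the product, and hence the wedge, of the spectra $\Sigma^nH\pi_nX$.
\end{proof}

\begin{thm}\label{thm:gem}
If $M$ is a homologically finite-dimensional $E_\infty$-space, then $KM$ is a wedge of Eilenberg--Mac Lane spectra.
\end{thm}

\begin{proof}
The map $M\to PM$ is a map of $E_\infty$-spaces and a bijection on $\pi_0$. Put $X=KM$ and $X'=KPM$. By Theorem~\ref{thm:null}, $PM$ is equivalent to a simplicial commutative monoid. So $X'$ is a wedge of Eilenberg--Mac Lane spectra. By Lemma~\ref{lem:pure}, it suffices to show that $\pi_nX\to\pi_nX'$ is pure. For $n=0$ it is an isomorphism, so let $n\ge1$.

By Lemma~\ref{lem:retract}, the map
\[
\pi_n(\Sigma^\infty_+M)\longrightarrow\pi_n(\Sigma^\infty_+PM)
\]
is a split injection of abelian groups. It commutes with the action of $\pi_0M$, although the splitting need not. Its localization at $\pi_0M$ is a filtered colimit of copies of this same map, and is therefore pure. By \eqref{eq:stable-gc}, the localization is the lower map in the commutative square
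\[
\begin{array}{ccc}
\pi_nX&\longrightarrow&\pi_nX'\\
\downarrow&&\downarrow\\
\pi_n(\Sigma^\infty_+\Omega^\infty X)&\longrightarrow&\pi_n(\Sigma^\infty_+\Omega^\infty X').
\end{array}
\]
The vertical maps are given by stabilization, and the left one is split by the counit $\Sigma^\infty\Omega^\infty X\to X$. The diagonal composite is therefore pure, and so is the upper map.
\end{proof}

\subsection{The torsion case}\label{sec:torsion}

Throughout this subsection $M$ is a homologically finite-dimensional $E_\infty$-space, $X=KM$, and $\pi_0X$ is a torsion group. We write $M_a$ for the component of $a\in\pi_0M$, and $\Omega^\infty_0$ for the identity component of $\Omega^\infty$. Call a map of spaces \emph{bounded} if there is a $d$ such that it induces zero on $H_i(-;F)$ for all $i>d$ and all fields $F$. A composite with a bounded factor is bounded.

\begin{lem}\label{lem:bounded}
Let $Q\subset\pi_0M$ be a finitely generated submonoid, and let $M_Q$ be the union of the corresponding components. Then $\Omega_0^\infty KM_Q\to\Omega^\infty_0X$ is bounded.
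\end{lem}

\begin{proof}
Let $s$ be the sum of a finite set of generators of $Q$. The Grothendieck group of $\pi_0M$ is torsion, so there are $r\ge1$ and $c\in\pi_0M$ with $rs+c=c$. Choose $d$ so that $H_i(M_c;F)=0$ for all $i>d$ and all $F$.

By Theorem~\ref{thm:gc}, every class in $H_i(\Omega^\infty_0KM_Q;F)$ has the form $z\,[a]^{-1}$ with $a\in Q$ and $z\in H_i(M_a;F)$. There are $a'\in Q$ and $m\ge 1$ with $a+a'=mrs$. Then $a+a'+c=c$, so $z\,[a'+c]$ lies in $H_i(M_c;F)$. For $i>d$ this product is zero, and so $z$ vanishes in $H_*(M;F)[\pi_0M^{-1}]$.
\end{proof}

\begin{lem}\label{lem:cyclic}
Let $n\ge1$, and let $C\to\pi_nX\to B$ be homomorphisms of abelian groups with $C$ cyclic. Then the induced map $K(C,n)\to K(B,n)$ is bounded.
\end{lem}

\begin{proof}
The $E_\infty$-space $M$ is the filtered colimit of the $M_Q$, and $K$ preserves colimits. Since $C$ is finitely presented, $C\to\pi_nX$ lifts to $\pi_nKM_Q$ for some finitely generated $Q$. By Theorem~\ref{thm:gem}, both $KM_Q$ and $X$ are wedges of Eilenberg--Mac Lane spectra. We can therefore realize the homomorphisms by maps
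\[
K(C,n)\longrightarrow\Omega^\infty_0KM_Q\longrightarrow\Omega^\infty_0X\longrightarrow K(B,n).
\]
The middle map is bounded by Lemma~\ref{lem:bounded}.
\end{proof}

\begin{lem}\label{lem:unbounded}
The map $K(C,n)\to K(B,n)$ is not bounded in each of the following cases.
\begin{enumerate}
\item $n\ge2$ is even and $C\to B$ is an injection $\bZ\to\bQ$.
\item $n\ge2$ and $C\to B$ is a surjection $\bZ\to\bZ/p$.
\item $n\ge1$ and $C\to B$ is an injection $\bZ/p\to\bQ/\bZ$.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case the map is an isomorphism on rational cohomology, which is a polynomial algebra.

For the other cases, let $w$ be the top class of a torus and let $\iota$ be the fundamental class of $K(C,n)$. In the second case the image on $\bF_p$-cohomology contains $\iota$. This class pulls back to $y\times w$ on $\mathbb{CP}^\infty\times (S^1)^{n-2}$, where $y$ is the generator of degree $2$.

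In the third case the image contains the Bockstein $\beta\iota$, which comes from $K(\bQ/\bZ,n)\to K(\bZ,n+1)$. Let $u$ generate $H^1(B\bZ/p;\bF_p)$, and put $y=\beta u$. The map $B\bZ/p\times(S^1)^{n-1}\to K(\bZ/p,n)$ classifying $u\times w$ pulls $\beta\iota$ back to $y\times w$.

Steenrod operations of positive degree vanish on a torus. In both cases, therefore,
\[
\mathcal P^{p^{j-1}}\cdots\mathcal P^{p}\mathcal P^1(y\times w)=y^{p^j}\times w\ne0,
\]
where $\mathcal P^i$ means $Sq^{2i}$ for $p=2$. So the image is nonzero in arbitrarily large degrees.
\end{proof}

\begin{prop}\label{prop:torsion}
The group $\pi_nX$ is torsion-free for $n\ge1$, divisible for $n\ge2$, and zero for even $n\ge2$.
\end{prop}

\begin{proof}
Compare Lemmas~\ref{lem:cyclic} and \ref{lem:unbounded}. An element of order $p$ would give case (3), since $\bQ/\bZ$ is injective. If $\pi_nX/p\ne0$ with $n\ge2$, we would obtain case (2). For even $n\ge2$, an element of infinite order would give case (1).
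\end{proof}

\subsection{Realization}\label{sec:realization}

For a simplicial set $Y$ let $\sk_iY$ denote its $i$-skeleton. The product of simplicial sets of dimensions $i$ and $j$ has dimension $i+j$. So any map $Y\times Y'\to Z$ carries $\sk_iY\times\sk_jY'$ into $\sk_{i+j}Z$.

\begin{prop}\label{prop:realize}
Every spectrum $X$ satisfying condition \textup{(3)} of Theorem~\ref{thm:classification} is $KM$ for some $M\in\CMon^{\fd}$.
\end{prop}

\begin{proof}
Suppose first that $\pi_0X$ is not torsion. Represent $X$ by a simplicial abelian group $A$. Choose a vertex $t$ and a homomorphism $\epsilon\colon\pi_0A\to\bQ$ with $\epsilon(t)=1$. Put
\[
M=\coprod_{a\in\pi_0A,\ \epsilon(a)\ge0}\sk_{\lfloor\epsilon(a)\rfloor}A_a.
\]
Since $\lfloor\alpha\rfloor+\lfloor\beta\rfloor\le\lfloor\alpha+\beta\rfloor$, this is a submonoid of $A$, and it is finite-dimensional. Every simplex of $A$ lies in $M$ after adding a large multiple of $t$. Hence $GM=A$, and Theorem~\ref{thm:gc} gives $KM\simeq X$.

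Now suppose that $\pi_0X$ is torsion. Let $V$ be the graded group $\bigoplus_{n\ge1}\pi_nX$. Let $\Lambda$ be the set of graded subgroups $W\subset V$ such that $W_1$ is finitely generated and $\bigoplus_{n\ge2}W_n$ is a finite-dimensional rational subspace. Then $\Lambda$ is a commutative monoid under sum of subgroups, and $V$ is the union of its members.

Let $A(W)\subset A(V)$ be the simplicial abelian groups associated to these graded groups, regarded as complexes with zero differential. Define the submonoid
\[
M'=\coprod_{W\in\Lambda}\{W\}\times A(W)\ \subset\ \Lambda\times A(V).
\]
Each $A(W)$ is equivalent to the product of a torus with finitely many spaces $K(\bQ,2j+1)$. The latter are mapping telescopes of spheres, so $M'$ is finite-dimensional.

The projection $M'\to A(V)$ is surjective. Two simplices $(W,v)$ and $(W',v)$ with the same image become equal on adding $(W+W',0)$. Hence $GM'=A(V)$, and we take $M=\pi_0X\times M'$.
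\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Condition (1) clearly implies (2). Theorem~\ref{thm:gem} and Proposition~\ref{prop:torsion} show that (2) implies (3). Proposition~\ref{prop:realize} shows that (3) implies (1).
\end{proof}

\section{Equivalences of homotopy theories}\label{sec:equiv}

It remains to prove Theorem~\ref{thm:thomason}. We first show that graded algebras over a sufficiently small operad have a functorial finite-dimensional replacement. The Barratt--Eccles operad is too large for this, and we reach it through Theorem~\ref{thm:strict}.

\subsection{The skeleton construction}

Let $\cC$ be one of $\CMon$, $\CRig$, or $\En$ with $2\le n<\infty$. Let $\cC^{\gr}$ be the category of objects of $\cC$ with a surjective map to $\bN$, and maps over $\bN$. For semirings, stable equivalences are defined using the additive structure.

\begin{construction}
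Put $d(k)=k-1$ for $\CMon$ and $\CRig$, and $d(k)=nk^2$ for $\En$. For $M\in\cC^{\gr}$ define a subspace $SM\subset M$ as follows. In degree $0$ it consists of the additive unit alone, and
\[
SM[k]=\sk_{d(k)}M[k]\qquad\text{for }k\ge1.
\]
\end{construction}

\begin{lem}\label{lem:subalgebra}
The subspace $SM$ is a subalgebra, and $S$ is a functor $\cC^{\gr}\to\cC^{\fd,\gr}$.
\end{lem}

\begin{proof}
For $k,l\ge1$, the number $(k-1)+(l-1)$ is at most $k+l-1$ and at most $kl-1$. The multiplicative unit of a semiring is a vertex of degree $1$. This proves closure under the operations in the first two cases.

For $\En$, consider an operation
\[
\cE_n(r)\times SM[k_1]\times\dots\times SM[k_r]\longrightarrow M[k_1+\dots+k_r].
\]
An input of degree $0$ is the image of $\cE_n(0)$, so it can be removed by composing in the operad. We may therefore assume that all $k_i\ge1$. By Notation~\ref{notn:operads}, the source has dimension at most
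\[
n\,r(r-1)+n\sum_ik_i^2\ \le\ n\Big(\sum_ik_i\Big)^2,
\]
so the image lies in $SM$.

Finally, $SM$ is finite-dimensional and contains every vertex of positive degree, and maps of simplicial sets preserve skeleta.
\end{proof}

\begin{prop}\label{prop:skeleton}
The inclusion $(\cC^{\fd,\gr},\cS)\to(\cC^{\gr},\cS)$ is an equivalence of homotopy theories.
\end{prop}

\begin{proof}
We show that the natural map $SM\to M$ is a stable equivalence. Choose a vertex $t\in M[1]$. Then
\[
H_i(M)[t^{-1}]=\bigoplus_{j\in\bZ}\operatorname{colim}_kH_i(M[j+k]),
\]
and similarly for $SM$. The map $H_i(SM[k])\to H_i(M[k])$ is an isomorphism when $i<d(k)$, and $d(k)$ tends to infinity. So $SM\to M$ is a homology isomorphism after inverting $t$. Every element of $\pi_0M$ comes from $\pi_0SM$ after adding $t$. Hence the map is also an isomorphism on the localizations at $\pi_0$, as required.

By the two-out-of-three property, $S$ preserves stable equivalences. Lemma~\ref{lem:zigzag} now applies to $S$ and the inclusion.
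\end{proof}

\subsection{Three equivalences}

\begin{prop}\label{prop:loops}
For $2\le n\le\infty$, group completion is an equivalence from $(\En^{\gr},\cS)$ to the homotopy theory of augmented grouplike $E_n$-spaces.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:full} we may work in the corresponding full subcategories of slice $\infty$-categories. There $M\mapsto M^{\gp}$ has the right adjoint $Y\mapsto Y\times_\bZ\bN$. Inverting a point of degree $1$ in $H_*(Y\times_\bZ\bN)$ gives $H_*(Y)$, so the counit is an equivalence by Theorem~\ref{thm:gc}. A functor with a fully faithful right adjoint is the localization at the maps which it inverts.
\end{proof}

\begin{prop}\label{prop:abelian}
The functor $G$ is an equivalence from $(\CMon^{\gr},\cS)$ to the homotopy theory of augmented simplicial abelian groups. It is also an equivalence from $(\CRig^{\gr},\cS)$ to that of augmented simplicial commutative rings.
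\end{prop}

\begin{proof}
The same argument covers both cases. By Theorem~\ref{thm:gc}, a map is a stable equivalence exactly when $G$ takes it to a weak equivalence. The functor $A\mapsto A\times_\bZ\bN$ preserves weak equivalences, and there is a natural isomorphism $G(A\times_\bZ\bN)\cong A$. The natural map $M\to GM\times_\bZ\bN$ becomes an isomorphism under $G$, so it is a stable equivalence. Apply Lemma~\ref{lem:zigzag}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thomason}]
For finite $n$, combine Propositions~\ref{prop:skeleton} and \ref{prop:loops}.

For $n=\infty$, the equivalence of Theorem~\ref{thm:strict} carries $\bN$ to $\bN$. It therefore induces an equivalence on the slices over $\bN$, and on their full subcategories of graded objects. It does not change underlying $E_\infty$-spaces, so it matches the stable equivalences on the two sides. Inverting these, we obtain the first of the equivalences
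\[
(\Einf^{\fd,\gr},\cS)\simeq(\CMon^{\fd,\gr},\cS)\simeq(\CMon^{\gr},\cS).
\]
The second is Proposition~\ref{prop:skeleton}, and Proposition~\ref{prop:abelian} completes this case. Replacing $\Einf$ by $\ERig$ and $\CMon$ by $\CRig$ proves the last statement.
\end{proof}

\begin{rmk}
Proposition~\ref{prop:loops} holds for $n=\infty$, but Proposition~\ref{prop:skeleton} does not. Under the equivalences above, the inclusion $(\Einf^{\fd,\gr},\cS)\to(\Einf^{\gr},\cS)$ is the forgetful functor from augmented connective $H\bZ$-modules to augmented connective spectra. In particular, every map of spectra induced by an $E_\infty$-map of finite-dimensional spaces has a canonical $H\bZ$-linear refinement.
\end{rmk}

\end{document}
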